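\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Sharing a Julia set in residue characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a complete and algebraically closed non-archimedean field. Which polynomials over $K$ have the same Julia set? Gong and Yap answered this question in residue characteristic $0$ and made two conjectures about the other fields. We prove the first one, on tame polynomials, over every $K$. We show that the second one, on Julia sets with finitely many symmetries, is true if and only if $K$ has characteristic $0$. We also prove an analogue of the theorem of Levin and Przytycki for rational maps in characteristic $p$.
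\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be an algebraically closed field that is complete for a nontrivial non-archimedean absolute value. A rational map $f \in K(x)$ of degree at least $2$ has a Julia set $J_f$ in the Berkovich line, which is the support of its equilibrium measure $\mu_f$. Let $J$ be the Julia set of a polynomial, let $\Aut(J)$ be the group of affine maps that preserve $J$, and let $g$ be a polynomial of least degree with $J_g=J$. We say that $J$ is \emph{rigid} if every polynomial with Julia set $J$ is of the form $\ell \circ g^n$ with $\ell \in \Aut(J)$ and $n \geq 1$.

Over the complex numbers, only circles and segments fail to be rigid \cite{BE,SS}. Gong and Yap \cite{GY} proved that if the residue characteristic of $K$ is $0$, then $J$ is rigid unless it is a single point (the case of potential good reduction). In residue characteristic $p$ there are further exceptions, such as $J=\ZZ_p$. They make two conjectures in \S 1.4 of \cite{GY}, for $K$ of any characteristic and $J$ not a point. The first is that $J$ is rigid if it is the Julia set of a \emph{tame} polynomial, that is one for which no local degree on the Berkovich line is divisible by the residue characteristic. The second is that $J$ is rigid if $\Aut(J)$ is finite. We settle both.

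\begin{thmA}
Let $f$ be a polynomial whose degree is not divisible by the residue characteristic of $K$. If $f$ has a repelling periodic point in $K$, then $J_f$ is rigid. In particular, the Julia set of a tame polynomial is either a point or rigid.
\end{thmA}

\begin{thmB}
If $K$ has characteristic $0$ and $\Aut(J)$ is finite, then $J$ is rigid. If $K$ has characteristic $p$, if $q>2$ is a power of $p$ and if $|t|>1$, then the polynomials
\[ \bigl(tx(x-1)^{q-1}\bigr)^{q-1} \quad\text{and}\quad \bigl(tx(x-1)^{q-1}+1\bigr)^{q-1} \]
have the same Julia set $J$, the group $\Aut(J)$ is finite, and $J$ is not rigid.
\end{thmB}

Both theorems come from a study of rational maps with the same equilibrium measure. This problem was solved over the complex numbers by Levin and Przytycki \cite{LP}, and it is treated in residue characteristic $0$ by Ji and Yap \cite{JY}. In characteristic $p$ we find two sources of exceptions, local fields and Drinfeld modules.

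\begin{thmC}
Suppose that $K$ has characteristic $p$. Let $f,g \in K(x)$ have degree at least $2$. Assume that $f$ has a repelling periodic point in $\PP(K)$, and that neither of the following holds:
\begin{enumerate}
\item[(a)] in a suitable coordinate, $f \in L(x)$ and $J_f \subset \PP(L)$ for a local field $L \subset K$;
\item[(b)] $f^n \circ \tau = \tau \circ \varphi$ for some $n \geq 1$, some nonconstant $\tau \in K(x)$ and some additive polynomial $\varphi$.
\end{enumerate}
Then $\mu_f=\mu_g$ if and only if $G \circ F = G \circ G$ for some iterates $F$ of $f$ and $G$ of $g$. In this case, $f$ and $g$ have the same preperiodic points.
\end{thmC}

There is no assumption here on the ramification of $f$ or $g$. As in Levin's work \cite{Lev}, we linearize $f$ at a repelling point and study the local symmetries of the measure. The compactness that comes from Montel's theorem in the complex case is obtained in \S\ref{finsec} by counting discs of a given mass. If there are infinitely many symmetries, then the linearized measure is invariant under a group of translations, and we analyze this situation in \S\ref{flatsec}. Polynomials are treated in \S\ref{polsec}.

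The conclusion of theorem C fails for some maps in each of the classes (a) and (b), see example \ref{exfail}. We do not determine exactly for which maps of class (a) it fails.

\section{Linearizing the equilibrium measure}\label{linsec}

A \emph{disc} is a set $D(a,r)=\{|z-a| \leq r\}$ with $r \in |K^\times|$, and we write $D_r=D(0,r)$. The mass of a disc means the mass of the corresponding Berkovich disc. These masses determine a Radon measure on the Berkovich affine line. The points of $\PP(K)$ are called \emph{classical}, and periodic points are always taken to be classical. A \emph{local field} is a nondiscrete locally compact field.

A nonconstant analytic function $\psi$ maps a disc $B$ onto a disc, with some degree $N$, and $\psi^* m(B) = N \cdot m(\psi(B))$ for every measure $m$. A meromorphic function on $K$ is determined up to a constant factor by its zeros and poles. In particular, if it is nonconstant it omits at most one value, and if it has two finite fibers it is rational.

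\begin{lemm}\label{cont}
Let $\psi_k$ be analytic functions on a disc $D$ that converge uniformly to a nonconstant function $\psi$, and take $s>0$. If $k$ is large enough, then $\psi_k^*m(B)=\psi^*m(B)$ for every measure $m$ and every disc $B \subset D$ of radius at least $s$.
\end{lemm}

\begin{proof}
Let $R$ and $R'$ be the radii of $D$ and $\psi(D)$, and let $N$ be the degree of $\psi$ on $D$. The radius of $\psi(B)$ is at least $(s/R)^N R'$. Once $\sup_D|\psi_k-\psi|$ is less than this number, $\psi_k$ and $\psi$ have the same image and the same degree on $B$.
\end{proof}

Let $f$ be a rational map of degree $d \geq 2$, and write $J=J_f$ and $\mu=\mu_f$. We use the following facts, which hold in every characteristic (see \cite{FRL} and chapter 10 of \cite{BR}).
\begin{enumerate}
\item[(M1)] The measure $\mu$ is the only probability measure that has no classical atom and satisfies $f^*\mu=d\mu$. Its support is $J$.
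\item[(M2)] The backward orbit of a classical point of $J$ is dense in $J$.
\item[(M3)] The measure $\mu$ has a bounded potential with respect to the Dirac mass at the Gauss point. There are $C,\theta>0$ such that $\mu(D(a,s)) \leq Cs^\theta$ whenever $D(a,s) \subset D_1$, in both coordinates $x$ and $1/x$.
\end{enumerate}
Let $\psi=a/b$ be nonconstant, where $a$ and $b$ are analytic without common zeros on a disc of radius $>1$ around $0$, and $\max(|a(0)|,|b(0)|)=1$. Jensen's formula and the boundedness of the potential give
\begin{equation}\label{jensen}
\log \sup_{D_1} \max(|a|,|b|) \leq C' + \int_0^1 \psi^*\mu(D_r) \, \frac{dr}{r},
\end{equation}
where $C'$ depends only on $f$.

A \emph{linearizer} of $f$ is a meromorphic function $\sigma$ on $K$, whose derivative is not identically zero, such that $f(\sigma(z))=\sigma(\lambda z)$ for some $\lambda$ with $|\lambda|>1$. The point $\sigma(0)$ is then a repelling fixed point. Conversely, every repelling fixed point is $\sigma(0)$ for a linearizer that is unramified at $0$. Indeed, the local inverse of $f$ is contracting, and the usual recursion on coefficients linearizes it by a convergent series (as in \S 1 of \cite{Lub} or \S 4 of \cite{Ber}). The functional equation then extends $\sigma$ to $K$.

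Given a linearizer $\sigma$, we put
\[ \nu=\sigma^*\mu \quad\text{and}\quad X = \{ z \in K : \sigma(z) \in J \}. \]
We have $\nu(\lambda B)=d\,\nu(B)$ for every disc $B$. A point belongs to $X$ if and only if every disc containing it has positive mass. We have $0 \in X$ and $\lambda X=X$. A value omitted by $\sigma$ is totally invariant under $f$, hence superattracting, so that $\sigma(X)$ is the set of all classical points of $J$. This set is infinite, and therefore $X \cap D_r$ is infinite for every $r$.

\begin{defi}
The map $f$ is \emph{flat} if some iterate of $f$ has a linearizer $\sigma$ such that $\sigma^*\mu$ is invariant under a nonzero translation.
\end{defi}

Translations will be produced by the following lemma.

\begin{lemm}\label{zoom}
Let $\kappa$ be an analytic germ at $y \in K$ such that $\kappa^*\nu=\nu$ near $y$ and $\kappa(y+z)=az^m+\mathrm{O}(z^{m+1})$, with $a \neq 0$ and $m \geq 1$. Let $\gamma_k$ be analytic automorphisms of a disc containing $y$ that preserve $\nu$ and converge uniformly to the identity. Assume that $\delta_k=\gamma_k(y)-y \neq 0$ for all $k$.

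Choose $\beta$ with $\beta^m=\lambda$, and integers $n_k$ such that $b_k=\beta^{n_k}\delta_k$ satisfies $1 \leq |b_k|<|\beta|$. Then $(b_k)$ has a cluster point $b$, and $\nu'=(az^m)^*\nu$ is invariant under translation by $b$.
\end{lemm}

\begin{proof}
Let $A_k(z)=y+\beta^{-n_k}z$. We have $n_k \to \infty$, so that $\kappa_k=\lambda^{n_k} \cdot \kappa \circ A_k$ converges to $az^m$, uniformly on every disc. The measure $\kappa_k^*\nu=d^{n_k}A_k^*\nu$ is preserved by $A_k^{-1} \circ \gamma_k \circ A_k$. Cauchy's estimates give $|\gamma_k(z)-z-\delta_k| \leq \varepsilon_k|z-y|$ with $\varepsilon_k \to 0$, and hence
\[ |A_k^{-1} \circ \gamma_k \circ A_k(z) - z - b_k| \leq \varepsilon_k|z|. \]
By lemma \ref{cont}, for each disc $B$ we therefore have $\nu'(B+b_k)=\nu'(B)$ if $k$ is large enough.

Take $B=D_s$ with $s \leq 1$. Only finitely many discs of radius $s$ in $D_{|\beta|}$ can have mass $\nu'(D_s)>0$. The sequence $(b_k)$ is thus totally bounded, and it has a cluster point $b$. For each disc $B$ we have $B+b=B+b_k$ for infinitely many $k$, so that $\nu'(B+b)=\nu'(B)$.
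\end{proof}

\section{A finiteness theorem}\label{finsec}

In this section, we assume that $f$ has a repelling periodic point. The \emph{exponent} of a point of period $n$ and multiplier $\lambda$ is $\frac1n \log|\lambda|$. The exponents are bounded above, since the spherical derivative of $f$ is bounded. We choose a repelling periodic point $x_0$ \emph{whose exponent is more than half the supremum of all exponents}. After replacing $f$ by an iterate, $x_0$ is fixed, with multiplier $\lambda$. Let $\sigma$ be a linearizer that is unramified at $0$, with $\sigma(0)=x_0$.

Let $\cM$ be the set of nonconstant meromorphic germs $\psi$ at $0$ such that $\psi^*\mu=c\nu$ near $0$ for some $c>0$. The \emph{order} of $\psi$ is its local degree at $0$. We say that $\psi$ is \emph{normalized} if it is meromorphic on a disc of radius $>1$ around $0$ and satisfies $\psi^*\mu=c\nu$ on that disc, with $1/d<c \leq 1$.

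\begin{lemm}\label{compact}
The orders of the normalized elements of $\cM$ are bounded. Every sequence of normalized elements has a subsequence that converges uniformly on some $D_r$, in one of the coordinates $x$ and $1/x$, to an element of $\cM$.
\end{lemm}

\begin{proof}
Write a normalized element as $\psi=a/b$, as in \eqref{jensen}. The integral $\int_0^1 \nu(D_r)\,dr/r$ is finite because $\nu(D_{r/|\lambda|})=\nu(D_r)/d$. Hence $|a|$ and $|b|$ are bounded on $D_1$ by a constant $C_1$ that does not depend on $\psi$. Fix $r<R<1/C_1$ in $|K^\times|$. In one of the two coordinates we have $|b(0)|=1$, and then $\psi$ is analytic and bounded by $1$ on $D_R$.

Let $N$ be the degree of $\psi$ on $D_r$ and let $\rho$ be the radius of $\psi(D_r)$. We have $\rho \leq (r/R)^N$, and (M3) gives
\[ \nu(D_r)/d \leq N \mu(\psi(D_r)) \leq CN\rho^\theta \leq CN(r/R)^{\theta N}. \]
It follows that $N \leq N_0$ and $\rho \geq \rho_0>0$, with $N_0$ and $\rho_0$ independent of $\psi$. This proves the first assertion.

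If $z \in X \cap D_r$ and $s \leq r$, then $\psi$ maps $D(z,s)$ into $D(\psi(z),s/R)$ with degree at most $N_0$. Therefore
\[ \mu\bigl(D(\psi(z),s/R)\bigr) \geq \nu(D(z,s))/(dN_0)>0. \]
Since $\mu$ has mass $1$, the values $\psi(z)$ lie in finitely many discs of radius $s/R$. For fixed $z$, they thus form a totally bounded set.

Choose distinct points $z_0,z_1,\dots$ in $X \cap D_r$. A given sequence has a subsequence that uses a single coordinate and converges at each $z_i$. In the Newton expansion $\psi(z)=\sum_i \psi[z_0,\dots,z_i]\prod_{j<i}(z-z_j)$, the $i$-th term is bounded by $(r/R)^i$ on $D_r$, and each divided difference converges along the subsequence. The subsequence therefore converges uniformly on $D_r$. Its limit is nonconstant because $\rho \geq \rho_0$, and it belongs to $\cM$ by lemma \ref{cont}.
\end{proof}

The choice of $x_0$ prevents such a limit from being ramified, and in particular from being inseparable.

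\begin{lemm}\label{order}
Every element of $\cM$ has order $1$.
\end{lemm}

\begin{proof}
If $\psi \in \cM$, there is $n \in \ZZ$ such that $\psi_k(z)=f^k(\psi(\lambda^{-k-n}z))$ is normalized for all large $k$. The order of $\psi_k$ is at least that of $\psi$. By lemma \ref{compact}, the orders of the elements of $\cM$ have a maximum $M$. Take $\psi$ of order $M$. Then each $\psi_k$ has order $M$, and so does the limit $\psi_\infty \in \cM$ of a convergent subsequence.

Choose $s$ small enough that $\psi_\infty$ has degree $M$ on $D_s$, and let $B=\psi_\infty(D_s)$. If $k$ and $k+j$ are large indices in the subsequence, with $j \geq 1$, then $\psi_k$ and $\psi_{k+j}$ both map $D_s$ onto $B$ with degree $M$. The function $\psi_k$ maps $\lambda^{-j}D_s$ with degree $M$ onto a disc $B' \subset B$, whose radius is $|\lambda|^{-jM}$ times that of $B$. Since $\psi_{k+j}(z)=f^j(\psi_k(\lambda^{-j}z))$, the map $f^j : B' \to B$ has degree $1$. It therefore has a fixed point whose multiplier has absolute value $|\lambda|^{jM}$. The exponent of this point is $M$ times that of $x_0$, so that $M=1$.
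\end{proof}

Let $\cF$ be the set of meromorphic functions $\psi$ on $K$ with $\psi^*\mu=c\nu$ and $1/d<c\leq 1$.

\begin{theo}\label{finite}
If $f$ is not flat, then $\cF$ is finite.
\end{theo}

\begin{proof}
Suppose that $\cF$ is infinite. By lemmas \ref{compact} and \ref{order}, there are distinct $\psi_k \in \cF$ that converge uniformly on some $D_s$ to an element $\psi \in \cM$ of degree $1$ on $D_s$. For large $k$, the map $\gamma_k=\psi^{-1} \circ \psi_k$ is an automorphism of $D_s$ other than the identity, and $\gamma_k$ converges to the identity. The measure $\gamma_k^*\nu$ is a multiple of $\nu$ with the same total mass on $D_s$, so $\gamma_k$ preserves $\nu$.

If $\gamma_k(0) \neq 0$ for infinitely many $k$, then $f$ is flat by lemma \ref{zoom}, applied with $y=0$ and $\kappa(z)=z$. We can therefore assume that $\gamma_k(0)=0$ for all $k$.

The point $x_0$ has a preimage $x_1 \neq x_0$, and $x_1=\sigma(z_1)$ for some $z_1 \neq 0$. If $y=\lambda z_1$, then $y \neq 0$ and $\sigma(y)=x_0$. Near $y$ we can write $\sigma=\sigma \circ \kappa$ with $\kappa(y)=0$, and then $\kappa^*\nu=\nu$. We now find automorphisms that move $y$.

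If infinitely many $\gamma_k$ are linear, then by homogeneity these preserve $\nu$ everywhere, and they move $y$. Otherwise, fix one $\gamma=\gamma_k$ that is not linear, and let $u=\gamma'(0)$. The maps $\lambda^n\gamma(\lambda^{-n}z)$ preserve $\nu$ and converge to $uz$ uniformly on every disc, so $z \mapsto uz$ preserves $\nu$ by lemma \ref{cont}. The maps $u^{-1}\lambda^n\gamma(\lambda^{-n}z)$ then preserve $\nu$ and converge to the identity. They move $y$ for large $n$, because $0$ is an isolated zero of $\gamma(z)-uz$.

In both cases, lemma \ref{zoom} shows that some $(az^m)^*\nu$ is invariant under translation by some $b \neq 0$. Write $m=m'q$, where $m'$ is nonzero in $K$ and $q$ is a power of the characteristic ($q=1$ in characteristic $0$). The map $z \mapsto z^q$ is additive and bijective on discs, so $(az^{m'})^*\nu$ is invariant under translation by $b^q$. Since $\sigma(az^{m'})$ is a linearizer, $f$ is flat.
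\end{proof}

\begin{coro}\label{relation}
Suppose that $f$ has a repelling periodic point and is not flat. Then only finitely many M\"obius maps preserve $\mu_f$. If $\mu_g=\mu_f$, then $G \circ F=G \circ G$ for some iterates $F$ of $f$ and $G$ of $g$.
\end{coro}

\begin{proof}
If a M\"obius map $\ell$ preserves $\mu$, then $\ell \circ \sigma \in \cF$, which gives the first assertion. If $\mu_g=\mu$, then for each $k$ there is an integer $n_k$ such that $g^k(\sigma(\lambda^{-n_k}z)) \in \cF$, with $c=\deg(g)^kd^{-n_k}$. Two of these functions are equal, say for $k$ and $k+b$ with $b \geq 1$. Comparing the constants $c$ shows that $a=n_{k+b}-n_k \geq 1$, and the functional equation of $\sigma$ gives $g^{k+b}=g^k \circ f^a$. By induction, $g^{k+bj}=g^k \circ f^{aj}$ for all $j \geq 1$. We can take $F=f^{aj}$ and $G=g^{bj}$ with $bj \geq k$.
\end{proof}

\section{Flat maps}\label{flatsec}

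In this section we prove theorem C. It follows from corollary \ref{relation} and the next theorem, in which we allow any characteristic for the needs of \S\ref{polsec}.

\begin{theo}\label{flat}
If $f$ is flat, then it satisfies condition (a) or condition (b) of theorem C. The second case occurs only in positive characteristic.
\end{theo}

We first give some intermediate results. Replace $f$ by an iterate, and let $\sigma$ be a linearizer for which the group $V \subset K$ of translations preserving $\nu$ is nonzero. After rescaling the variable, we can assume that $1 \in V$. Note that $V \subset X$ and $\lambda V=V$. Let $E=\{c \in K : cV \subset V\}$.

\begin{lemm}\label{field}
The ring $E$ is a local field, and $V$ is finite dimensional over $E$.
\end{lemm}

\begin{proof}
The group $V$ is closed. The discs $D(v,s)$ with $v \in V$ all have the same positive mass, so that closed and bounded subsets of $V$ are compact. The same then holds for the closed subring $E \subset V$, which contains $\lambda^{\pm 1}$.

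Take $c \in E$ nonzero. A compact subset of $K^\times$ has only finitely many absolute values, so there are $m \geq 1$ and $n \in \ZZ$ such that $u=c^m\lambda^n$ has absolute value $1$. By compactness, $u^k \to 1$ along a sequence of positive integers $k$. Hence $u^{-1}=\lim u^{k-1} \in E$, and $c$ is invertible in $E$. Finally, a locally compact normed space over a local field is finite dimensional.
\end{proof}

A \emph{symmetry} is an invertible analytic germ $h$ such that $h^*\nu$ is a constant multiple of $\nu$. A point of $X$ is \emph{regular} if it is the image of $0$ under a symmetry. We write $h(z+t)=h(z)+\sum_{j \geq 1}h_j(z)t^j$.

\begin{prop}\label{adapted}
If $h$ is a symmetry defined at a regular point $z$, then $h_j(z)v^j \in V$ for all $j \geq 1$ and $v \in V$.
\end{prop}

\begin{proof}
We first show that if automorphisms $\gamma_k$ of $D_s$ preserve $\nu$ and converge uniformly to the identity, then $\gamma_k(0) \in V$ for large $k$. If not, we can assume that no $\gamma_k(0)$ is in $V$. Let $v_k$ be a point of $V$ closest to $\gamma_k(0)$. We have $v_k \to 0$, and lemma \ref{zoom} applies to the maps $\gamma_k-v_k$, with $y=0$ and $\kappa(z)=z$. It gives a cluster point $b \in V$ of the $b_k=\lambda^{n_k}(\gamma_k(0)-v_k)$. This is absurd, since the distance from $b_k$ to $V$ is $|b_k| \geq 1$.

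Say that an invertible germ $h$ at $z$ is \emph{adapted} if $h(z+v)-h(z) \in V$ for all small $v \in V$. In this case, for each $v \in V$ we have $\sum_j h_j(z)v^jc^j \in V$ for all small $c \in E$. Dividing by $c$ and letting $c \to 0$, we find by induction that $h_j(z)v^j \in V$ for all $j$. In particular $h_1(z) \in E^\times$, and successive approximation in the complete space $V$ shows that $h^{-1}$ is adapted.

Let $h$ be a symmetry defined at $0$. When $v \in V$ tends to $0$, the maps $t \mapsto h^{-1}(h(t)+v)$ preserve $\nu$ and converge to the identity on a fixed disc. By the first paragraph, $h^{-1}$ is adapted, and hence so is $h$. A symmetry $h$ at a regular point can be written $(h \circ \tilde h) \circ \tilde h^{-1}$ with $\tilde h$ a symmetry at $0$, so it is adapted as well.
\end{proof}

The function $\sigma$ has countably many critical values, while $\sigma(V)$ is uncountable. Say that $v_0 \in V$ is \emph{good} if $\sigma(v_0)$ is not a critical value. If $v_0$ is good and $\sigma(y)=\sigma(v_0)$, there is a unique germ $h$ such that
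\begin{equation}\label{deck}
h(0)=y \quad\text{and}\quad \sigma(h(t))=\sigma(v_0+t).
\end{equation}
It is a symmetry. The points $\lambda^{-n}y$ are therefore regular. As $n$ and $y$ vary, they make up the inverse image under $\sigma$ of the backward orbit of $\sigma(v_0)$. By (M2), regular points are dense in $X$.

\begin{prop}\label{nonadd}
If $h-h(0)$ is not additive for one of the germs \eqref{deck}, then $X$ is contained in a local field $L \subset K$. In characteristic $0$, we have $X=V=E$.
\end{prop}

\begin{proof}
By proposition \ref{adapted} and density, we have $h_j(z)v^j \in V$ for all $z \in X$ near $0$ and all $v \in V$. In particular, $h_j(z) \in V$.

We first show that the field $E'=E(V)$ is finite over $E$. There is $i \geq 2$ with $c=h_i(0) \neq 0$, and $v \mapsto cv^i$ maps $V$ to itself. If some $u \in V$ were transcendental over $E$, there would be a valuation $w$ of $E'$, trivial on $E$, with $w(u) \neq 0$. The set $w(V \setminus \{0\})$ has at most $\dim_E V$ elements, and contains $0$ and $w(u)$. It is stable under $\xi \mapsto w(c)+i\xi$, which multiplies differences by $i$. This is impossible.

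Since $h-h(0)$ is not additive, some $h_j$ is a nonconstant power series. Its coefficients are in $E'$. Write $h_j(z)=U(z^q)$ with $U' \neq 0$, where $q$ is a power of the characteristic, or $q=1$ in characteristic $0$. Choose $v \in V$ near $0$ with $U'(v^q) \neq 0$. The local inverse of $U$ at $v^q$ has coefficients in $E'$. Hence $z^q \in E'$ for all $z \in X$ near $v$. Since $X-v=X$ and $\lambda X=X$, the set $X$ is contained in the local field $L=(E')^{1/q}$.

In characteristic $0$, choose $v \in V$ near $0$ with $h''(v) \neq 0$. The function $h'=h_1$ takes values in $E$ on a neighborhood of $0$ in $V$. Differentiating along $V$ gives $h''(v)V \subset E$. Hence $\dim_E V=1$, so that $V=E=L$ and $X=V$.
\end{proof}

In order to treat the remaining case, we need to continue an additive germ.

\begin{lemm}\label{additive}
Let $\tau_1$ and $\tau_2$ be meromorphic functions on $K$ that are unramified at $0$ and have no nonzero period. If $A$ is an additive analytic germ at $0$ with $\tau_1 \circ A=\tau_2$, then $A$ is linear.
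\end{lemm}

\begin{proof}
We can assume that $K$ has characteristic $p$. Write $\tau_i=a_i/b_i$ with $a_i$ and $b_i$ entire without common zeros, and let $H(z,w)=a_1(w)b_2(z)-a_2(z)b_1(w)$. Both partial derivatives of $H$ are nonzero at the origin, and near the origin the zero set of $H$ is the graph of $A$.

Fix $R$. The Tate algebra $T$ of $D_R \times D_R$ is a noetherian factorial ring (\S 5.2.6 of \cite{BGR}). Let $\Phi$ be the prime factor of $H$ that vanishes at the origin, and let $Z \subset D_R \times D_R$ be its zero set. The domain $T/\Phi$ embeds in its completion at the origin. Hence an element of $T$ that vanishes on the germ of the graph of $A$ vanishes on $Z$.

If $c$ is a small point of the graph, this applies to $\Phi(c+\cdot)$, so that $c+Z \subset Z$. It then applies to $\Phi(\cdot+c')$ for any $c' \in Z$, so that $Z+Z \subset Z$. Thus $Z$ is a group. If $(0,w) \in Z$, then $\tau_1(w+A(t))=\tau_2(t)=\tau_1(A(t))$ for small $t$, so $w$ is a period and $w=0$. By symmetry, both projections are injective on $Z$.

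Rescale so that $R=1$ and $\Phi$ has Gauss norm $1$, and let $\overline\Phi$ be its reduction. The series $\Phi$ and $\partial\Phi/\partial w$ have finitely many common zeros. If $z$ avoids finitely many residue classes, $\Phi(z,\cdot)$ therefore has $\deg_w\overline\Phi$ distinct zeros in $D_1$. Hence $\deg_w\overline\Phi \leq 1$, and likewise $\deg_z\overline\Phi \leq 1$, so that $\overline\Phi=\alpha z+\beta w+\gamma zw$.

Every zero of $\overline\Phi$ lifts to $Z$, as one sees by restricting to a line through it on which $\overline\Phi$ is not identically zero. The zero set of $\overline\Phi$ is thus a group. If $\gamma \neq 0$, this set is either two crossing lines or a hyperbola whose first projection misses exactly one point, and neither is a group. Hence $\gamma=0$. By Weierstrass preparation, $Z$ is the graph of an analytic function of $z$ or of $w$ on the whole disc.

Since $R$ is arbitrary, one of $A$ and $A^{-1}$ is an entire function whose only zero is a simple zero at $0$. It is therefore linear.
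\end{proof}

\begin{proof}[Proof of theorem \ref{flat}]
Suppose first that proposition \ref{nonadd} applies, so that $X \subset L$. Choose the coordinate on $\PP$ so that $0,1,\infty \in J$. The zeros and poles of $\sigma$ lie in $L$, so $\sigma$ is a constant times a quotient of entire series with coefficients in $L$. The constant is in $L$, because $\sigma$ takes the value $1$ on $X$. The classical points of $J$ thus lie in the compact set $\PP(L)$, and $J \subset \PP(L)$ by (M2). The original map $f$ sends the infinite set $J$ into $\PP(L)$, so it is defined over $L$. This is (a).

Suppose now that $h-h(0)$ is additive for all the germs \eqref{deck}. Let $\Lambda$ be the group of periods of $\sigma$. It meets every disc in a finite set, and in particular it is zero in characteristic $0$. The function $e(z)=z\prod_{\omega \in \Lambda \setminus \{0\}}(1-z/\omega)$ is entire, additive and surjective, with kernel $\Lambda$ (see chapter 4 of \cite{Goss}). Comparing divisors shows that every $\Lambda$-periodic meromorphic function is a meromorphic function of $e$. Write $\sigma=\tau \circ e$, so that $\tau$ has no nonzero period.

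Let $\Gamma$ be the group of affine maps $\ell$ with $\tau \circ \ell=\tau$. It contains no nontrivial translation, so it is commutative and has a fixed point. Its order is at most the local degree of $\tau$ at this point. For $h$ as in \eqref{deck}, apply lemma \ref{additive} to
\[ \tau_1=\tau(e(y)+\cdot), \qquad \tau_2=\tau(e(v_0)+\cdot), \qquad A=e \circ (h-y) \circ e^{-1}. \]
We get an element of $\Gamma$ that sends $e(v_0)$ to $e(y)$. The fiber of $\tau$ above $\sigma(v_0)$ is therefore finite for every good $v_0$, and $\tau$ is rational.

The functional equation of $\sigma$ implies that $\lambda\Lambda \subset \Lambda$. Hence $e(\lambda z)=\varphi(e(z))$ with $\varphi$ entire and additive, and $f \circ \tau=\tau \circ \varphi$. This shows that $\varphi$ is a polynomial of degree $d \geq 2$. The characteristic is therefore positive, and (b) holds.
\end{proof}

\begin{proof}[Proof of theorem C]
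By theorem \ref{flat}, $f$ is not flat. If $\mu_f=\mu_g$, the relation follows from corollary \ref{relation}. Conversely, if $G \circ F=G \circ G$, then $\deg F=\deg G$ and $F^*\mu_g=\deg(F)\mu_g$, so that $\mu_f=\mu_g$ by (M1). Finally, $G \circ F^n=G^{n+1}$ for all $n$, so a point has a finite orbit under $F$ if and only if it has one under $G$.
\end{proof}

\begin{exem}\label{exfail}
Only countably many maps have the same preperiodic points as a given map, since they all preserve one countably infinite set. The conclusion of theorem C therefore fails in the following uncountable families of polynomials with a common Julia set. If $L$ is a local field with uniformizer $\pi$ and $q$ residue classes, then $(x^q-x)/\pi+P(x)$ has Julia set $\OO_L$ for every $P \in \OO_L[x]$ of degree $<q$ (compare \S 1.4 of \cite{GY}). If $\varphi$ is additive of degree at least $2$ with $|\varphi'(0)|>1$, then $\varphi+c$ has Julia set $J_\varphi$ for every classical point $c \in J_\varphi$.
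\end{exem}

\section{Application to polynomials}\label{polsec}

In this section we prove theorems A and B. Let $f$ be a polynomial of degree $d \geq 2$, with Julia set $J$. The set $J$ determines both $\mu_f$ and the Green function $\cG=\lim d^{-n}\log^+|f^n|$, and $J$ is the boundary of $\{\cG=0\}$ (see chapter 10 of \cite{BR}).

Let $B_0$ be a large disc around $0$. The set $f^{-n}(B_0)$ is a finite disjoint union of discs, the discs of \emph{level} $n$. Each of them has mass in $d^{-n}\ZZ$. The points of $J$ are the Berkovich points defined by the nested sequences of discs of levels $0,1,2,\dots$, and such a point is classical if and only if the radii tend to $0$.

\begin{prop}\label{rigid}
If $f$ has a repelling periodic point and is not flat, and if $d \neq 0$ in $K$, then $J$ is rigid.
\end{prop}

\begin{proof}
A polynomial $P$ whose degree $D \geq 2$ is nonzero in $K$ has a formal B\"ottcher coordinate. This is the unique series $b_P=x+\mathrm{O}(1) \in K(\!(1/x)\!)$ such that $b_P \circ P$ is a constant times $b_P^D$. It does not change if $P$ is replaced by an iterate.

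Let $P$ be a polynomial with Julia set $J$. By corollary \ref{relation}, we have $Q \circ F=Q \circ Q$ for some iterates $Q$ of $P$ and $F$ of $f$. In particular $\deg Q=\deg F$, so $\deg P$ is nonzero in $K$. Applying $b_P$ to the relation shows that $b_P \circ F$ and $b_P \circ Q$ differ by a root of unity. By uniqueness, $b_P=b_f$. We denote this series by $b$. Note also that the degrees of all such $P$ are powers of a single integer.

Let $g$ have the least degree among them. Then $m=\deg P/\deg g$ is an integer, and $P=S \circ g$ with $S=b^{-1} \circ (c \cdot b^m) \in K(\!(1/x)\!)$ for some constant $c$. If $S_+$ is the polynomial part of $S$, then $P-S_+ \circ g$ is a polynomial that vanishes at infinity. Hence $S=S_+$ is a polynomial, and $\cG \circ S=m\cG$. If $m=1$, then $S \in \Aut(J)$. Otherwise $J_S=J$, and we conclude by induction on the degree of $P$.
\end{proof}

The next lemma is known (see the introduction of \cite{FRL2}), and we include a short proof.

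\begin{lemm}\label{tame}
If $f$ is tame and $J$ is not a point, then $f$ has a repelling periodic point.
\end{lemm}

\begin{proof}
After replacing $f$ by an iterate, there are two discs $B_1$ and $B_2$ of level $1$. For each word of length $j$ in $\{1,2\}$, some disc of level $j$ follows that word as an itinerary. It is mapped by $f^j$ onto the larger disc $B_0$, so it contains a fixed point of $f^j$. Choose the word so that no shift of the resulting periodic itinerary is followed by a critical point. For large $n$, the discs of level $n$ that meet the cycle then contain no critical point. Since $f$ is tame, it has degree $1$ on these discs. Thus $f^j$ maps a disc around the periodic point with degree $1$ onto a larger one, and the point is repelling.
\end{proof}

\begin{proof}[Proof of theorem A]
By proposition \ref{rigid}, it is enough to show that $f$ is not flat. Suppose that it is, and use the notation of \S\ref{flatsec}. By lemma \ref{field}, the residue characteristic is a prime $p$. In case (b) the degree $d$ is a power of $p$, so we are in case (a), and all the points of $J$ are classical. The largest radius of a disc of level $n$ then tends to $0$, so every disc has $\mu$-mass in $\ZZ[1/d]$.

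Let $v_0 \in V$ be good, and choose $s$ such that $\sigma$ is analytic of degree $1$ on $D=D(v_0,s)$. For $\varepsilon<s$, the mass $\nu(D)>0$ is carried by finitely many discs of radius $\varepsilon$, each with mass in $\ZZ[1/d]$. The finite $p$-group $(V \cap D_s)/(V \cap D_\varepsilon)$ permutes them freely and preserves their masses. Its order tends to infinity as $\varepsilon \to 0$. Hence $\nu(D)$ is divisible in $\ZZ[1/d]$ by every power of $p$, which is impossible since $p \nmid d$.

The degree of a tame polynomial is its local degree at infinity, so the last assertion of the theorem follows from lemma \ref{tame}.
\end{proof}

\begin{proof}[Proof of theorem B in characteristic $0$]
Assume that $\Aut(J)$ is finite. If the radii of the level discs were bounded below, all small translations would preserve $J$. There are therefore arbitrarily small level discs. Every level disc contains some, because it is mapped onto $B_0$ by an iterate of $f$. Hence $J$ has a classical point. Fan, Nie and Wang \cite{FNW} proved that in characteristic $0$, the classical Julia set of a rational map is the closure of its repelling periodic points. So $f$ has such a point, and by proposition \ref{rigid} it is enough to show that $f$ is not flat.

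Suppose that it is. The proof of theorem \ref{flat} shows that proposition \ref{nonadd} applies, so $X$ is a local field $L$. The function $\sigma$ is entire because $\infty$ is totally invariant, and the zeros of $\sigma-\sigma(0)$ lie in $L$. After an affine change of coordinate, $\sigma$ has coefficients in $L$, and $J=\sigma(L)$ is a compact subset of $L$.

Take $z_0 \in L$, and let $a=\sigma(z_0)$. If $\sigma'(z_0) \neq 0$, then $J$ is a neighborhood of $a$ in $L$. Otherwise, $\sigma(z_0+t)=a+c \cdot u(t)^m$, where $m \geq 2$, $c \in L^\times$ and $u$ is an invertible germ with coefficients in $L$. Since $X=L$, there is a disc $U$ around $a$ such that
\[ J \cap U = \{a+cw^m : w \in L\} \cap U. \]
This is not a neighborhood of $a$ in $L$, so all the zeros of $\sigma-a$ are multiple.

There is at most one point $a$ of the second kind. Indeed, if $a'$ were another, then $(\sigma')^2/((\sigma-a)(\sigma-a'))$ would be a nonzero entire function whose supremum on $D_r$ is at most $r^{-2}$ for large $r$. If there is none, then $J$ is compact and open in $L$, so it is preserved by the small translations of $L$. If there is one, then $J \setminus U$ is compact and open in $L$, and $J$ is preserved by $x \mapsto a+w^m(x-a)$ for all $w \in L$ close to $1$. In both cases $\Aut(J)$ is infinite, a contradiction.
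\end{proof}

\begin{proof}[Proof of theorem B in characteristic $p$]
Let $A(x)=x(x-1)^{q-1}$, so that the two polynomials are $f=(tA)^{q-1}$ and $g=(tA+1)^{q-1}$. We have $A(y^{q-1})=(y^q-y)^{q-1}$, which is invariant under $y \mapsto y+1$. Hence $A \circ g=A \circ f$, and $f \circ g^n=f^{n+1}$ for all $n$. The two maps have the same points with bounded orbit, and therefore the same Julia set $J$.

If $J$ were rigid, then $f$ and $g$, having the same degree, would satisfy $g=\ell \circ f$ with $\ell$ affine. But $(y+1)^{q-1}$ is not an affine function of $y^{q-1}$, since $q-1 \geq 2$ and its coefficient of $y$ is $-1$.

It remains to see that $\Aut(J)$ is finite. The equation $x^{q-2}(x-1)^{(q-1)^2}=t^{1-q}$ has a solution with $0<|x-1|<1$. This is a fixed point of $f$ with multiplier $1/(x-1)$, so it is repelling, and in particular $f$ does not have potential good reduction. The points $0$ and $\infty$ are both superattracting, so the Berkovich segment joining them contains a nonclassical point of $J$. This excludes (a). The degree $q(q-1)$ is not a power of $p$, which excludes (b). By theorem \ref{flat}, $f$ is not flat. The elements of $\Aut(J)$ preserve $\mu_f$, so $\Aut(J)$ is finite by corollary \ref{relation}.
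\end{proof}

\begin{rema}
Gong and Yap also ask which Julia sets have infinitely many affine symmetries. In characteristic $0$, corollary \ref{relation} and the proof above give the answer. Either the radii of the level discs are bounded below, or else, after an affine change of coordinate, $J$ is a compact subset of a local field that is open except at one point at most. Near that point, $J$ has the form $\{a+cw^m : w \in L\}$.
\end{rema}

\begin{rema}
Several of our steps have complex counterparts. The passage from $X \subset L$ to condition (a) parallels the proof, going back to Fatou, that a smooth Julia set lies on a circle (see \cite{EvS}). Condition (b) corresponds to Ritt's periodic Poincar\'e functions \cite{Ritt}. The use of B\"ottcher coordinates in proposition \ref{rigid} follows \cite{BE,SS}. The counterexample in theorem B uses the device of Ye \cite{Ye}, who builds rational maps with the same measure from an identity $A \circ B=A \circ C$. For polynomials in characteristic $0$, such an identity forces $B$ to be an affine function of $C$.
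\end{rema}

\begin{thebibliography}{FRL26}

\bibitem[BE87]{BE} I.~N. Baker and A.~Eremenko, \emph{A problem on Julia sets}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{12} (1987), 229--236.

\bibitem[BR10]{BR} M.~Baker and R.~Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

\bibitem[Ber14]{Ber} L.~Berger, \emph{Lifting the field of norms}, J. \'Ec. polytech. Math. \textbf{1} (2014), 29--38.

\bibitem[BGR84]{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[EvS11]{EvS} A.~Eremenko and S.~van Strien, \emph{Rational maps with real multipliers}, Trans. Amer. Math. Soc. \textbf{363} (2011), 6453--6463.

\bibitem[FNW26]{FNW} S.~Fan, H.~Nie and Y.~Wang, \emph{Repelling cycles in non-archimedean dynamics}, arXiv:2611.38966.

\bibitem[FRL10]{FRL} C.~Favre and J.~Rivera-Letelier, \emph{Th\'eorie ergodique des fractions rationnelles sur un corps ultram\'etrique}, Proc. Lond. Math. Soc. \textbf{100} (2010), 116--154.

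\bibitem[FRL25]{FRL2} C.~Favre and J.~Rivera-Letelier, \emph{Rigidit\'e, expansion et entropie en dynamique non-archim\'edienne}, arXiv:2504.20280.

\bibitem[GY26]{GY} C.~Gong and J.~W. Yap, \emph{Non-Archimedean rigidity and uniformity for common preperiodic points}, arXiv:2607.19252.

\bibitem[Gos96]{Goss} D.~Goss, \emph{Basic structures of function field arithmetic}, Springer, 1996.

\bibitem[JY26]{JY} Z.~Ji and J.~W. Yap, \emph{Non-Archimedean rigidity and the uniform dynamical Manin--Mumford for $(\mathbb{P}^1)^n$}, arXiv:2610.40152.

\bibitem[Lev90]{Lev} G.~Levin, \emph{Symmetries on Julia sets}, Math. Notes \textbf{48} (1990), 1126--1131.

\bibitem[LP97]{LP} G.~Levin and F.~Przytycki, \emph{When do two rational functions have the same Julia set?}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2179--2190.

\bibitem[Lub94]{Lub} J.~Lubin, \emph{Nonarchimedean dynamical systems}, Compositio Math. \textbf{94} (1994), 321--346.

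\bibitem[Rit22]{Ritt} J.~F. Ritt, \emph{Periodic functions with a multiplication theorem}, Trans. Amer. Math. Soc. \textbf{23} (1922), 16--25.

\bibitem[SS95]{SS} W.~Schmidt and N.~Steinmetz, \emph{The polynomials associated with a Julia set}, Bull. London Math. Soc. \textbf{27} (1995), 239--241.

\bibitem[Ye15]{Ye} H.~Ye, \emph{Rational functions with identical measure of maximal entropy}, Adv. Math. \textbf{268} (2015), 373--395.

\end{thebibliography}

\end{document}
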